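\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{\mathbb Q}
\def\Qb{\overline{\mathbb Q}}
\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\fa{\mathfrak a}
\def\fn{\mathfrak n}
\def\fu{\mathfrak u}
\def\bD{\mathbf D}
\def\bG{\mathbf G}
\def\bH{\mathbf H}
\def\bP{\mathbf P}
\def\bR{\mathbf R}
\def\bS{\mathbf S}
\def\bU{\mathbf U}
\def\map{\mathrm{map}}
\def\aut{\mathrm{aut}}
\def\Aut{\mathrm{Aut}}
\def\Baut{\mathrm{Baut}}
\def\Der{\mathrm{Der}}
\def\Coder{\mathrm{Coder}}
\def\coder{\mathcal{C}\mathrm{oder}}
\def\Hom{\mathrm{Hom}}
\def\Iso{\mathrm{Iso}}
\def\ad{\mathrm{ad}}
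\newcommand{\re}[1]{\langle #1\rangle}

\begin{document}

\title[Fibrewise Self-Equivalences beyond the Simply Connected Case]
{The Classifying Space for Fibrewise Self-Equivalences beyond the Simply Connected Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a differential graded Lie algebra model for $\Baut_1(p)$ for every fibration $p\colon E\to B$ of connected spaces with $E$ finite. Nothing is assumed about fundamental groups, monodromy or nilpotence. When the base and fibre are finite and the homotopy groups of the fibre are virtually polycyclic, we model the whole classifying space $\Baut(p)$. Its fundamental group is then arithmetic, and its rational cohomology ring is the cohomology of an arithmetic group with algebraic coefficients. Over a point, this answers a question of Baues and Grunewald.
\end{abstract}

\maketitle

\section{Introduction}

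Let $p\colon E\to B$ be a fibration with connected base $B$ and connected fibre $F$. Its fibre-homotopy self-equivalences form a monoid $\aut(p)$, which plays the part of the gauge group of a principal bundle. Write $\aut_1(p)$ for the identity component and $\E(p)$ for the group of components. For $B$ and $F$ finite and simply connected, Buijs and Smith \cite[Th.1]{BS}, refining \cite{FLS}, proved that the derivations
\begin{equation}\label{eq:BS}
\Der_{\mathcal B}(\mathcal B\otimes\Lambda W)
\end{equation}
of a relative minimal model of $p$, truncated to positive degrees, form a Quillen model for $\Baut_1(p)$.

We remove the hypotheses on fundamental groups from this theorem, and then pass from $\Baut_1(p)$ to $\Baut(p)$. Both steps have consequences already when $B$ is a point.

\begin{example}\label{ex:wedge}
Let $n\geq2$ and let $L$ be the free graded Lie algebra on generators $x_j$, $j\in\Z$, of degree $n-1$. Let $\Z$ act by shifting indices. Then $\Baut_1(S^1\vee S^n)$ is coformal, and its rational homotopy Lie algebra is the positive-degree part of $(\Der L/\ad L)^{\Z}$.
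\end{example}

\begin{example}\label{ex:poly}
Let $X$ be a finite connected complex whose homotopy groups are all virtually polycyclic. Then the group $\E(X)$ of homotopy classes of self-equivalences is arithmetic, and so is the stabilizer in $\E(X)$ of any integral or rational cohomology class.
\end{example}

For nilpotent $X$, the arithmeticity of $\E(X)$ goes back to Sullivan and Wilkerson \cite{Su,Wi,Se}. For finite $\pi_1(X)$ it is known up to finite kernels and finite index \cite{Tr,BKK}, and \cite{DDK} proves finiteness properties for virtually nilpotent $X$. Baues and Grunewald proved Example \ref{ex:poly} for aspherical $X$ and asked whether higher homotopy groups can be allowed \cite[Sec.1.4]{BaG}. Arithmeticity of groups of fibrewise self-equivalences was studied earlier by Scheerer \cite{Sc}.

The model (\ref{eq:BS}) has several successors. Berglund \cite{Be} treats automorphisms of bundles that may also move a simply connected base. F\'elix, Fuentes and Murillo \cite{FFM} model nilpotent covers of $\Baut(X)$ for nilpotent $X$. Closest to our work, Berglund and Zeman \cite{BZ} model all of $\Baut(X)$ for simply connected finite $X$. Berglund and Stoll \cite{BSt} obtain a relative version for bundles with connected structure group over simply connected complexes.

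To describe our model, call a subgroup $N\subseteq\pi_1(F)$ \emph{admissible} if it is invariant under based self-equivalences of $F$, contains the Gottlieb group $G_1(F)$, and defines a nilpotent cover $F_N$. The Gottlieb group acts trivially on all homotopy groups \cite{Go}, so it is itself admissible. An admissible subgroup factors $p$ through a fibration $q\colon E\to B'$ with fibre $F_N$. For nilpotent $F$ we may take $q=p$.

The fibre $F_N$ need not have finite type, so we use coalgebras. The \emph{minimal model} $C,D$ of $q$ is the symmetric coalgebra on a local system made from the rational homotopy groups of $F_N$, with polynomial forms on $B'$ as coefficients. Its coderivations form a differential graded (DG) Lie algebra $\Coder(C)$ with differential $\D=[D,-]$. Let $\coder(C)$ consist of the elements of degree at least $2$ and the cycles of degree $1$.

\begin{introthm}\label{thm:one}
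Let $p\colon E\to B$ be a fibration with connected base and fibre, with $E$ a finite complex. For every admissible subgroup, $\coder(C),\D$ is a Quillen model for $\Baut_1(p)$.
\end{introthm}

For the second theorem, call a map from a connected space to a rational nilpotent space a \emph{rationalization} if it is an isomorphism on rational homology, rationalizes $\pi_n$ for $n\geq2$, and on $\pi_1$ is a quotient by a finite subgroup followed by Mal'cev completion. Write $\re M$ for the realization of a Sullivan algebra $M$.

\begin{introthm}\label{thm:two}
Let $p\colon E\to B$ be a fibration whose base $B$ and fibre $F$ are finite connected complexes. Suppose that $\pi_1(F)$ is virtually polycyclic and that each $\pi_n(F)$, $n\geq2$, is a finitely generated abelian group.
\begin{itemize}
\item[(a)] $\E(p)$ is an arithmetic subgroup of a linear algebraic group over $\Q$, and its action on $H^*(E;\Q)$ extends to an algebraic representation.
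\item[(b)] Some quotient $\Gamma$ of $\E(p)$ is an arithmetic subgroup of a reductive group that acts algebraically on a minimal Sullivan algebra $M$ of finite type, in such a way that there is a map
$$\Baut(p)\longrightarrow\re M_{h\Gamma}$$
over $B\Gamma$ which is a rationalization on homotopy fibres.
\item[(c)] $H^*(\Baut(p);\Q)\cong H^*(\Gamma;H^*(M))$ as graded algebras.
\end{itemize}
\end{introthm}

Here $M$ is the minimal model of the continuous cochains on a sub DG Lie algebra $\fn\subseteq\Coder(C)$ that contains all elements of positive degree. The group $\pi_1(B)$ and the monodromy are arbitrary. Every finite fibre that is nilpotent or has finite fundamental group is allowed. For $B$ a point and $F$ simply connected, (b) and (c) are due to Berglund and Zeman.

Section \ref{sec:one} constructs $C$, identifies its automorphisms with the rational fibrewise self-equivalences, and proves Theorem \ref{thm:one}. Section \ref{sec:nil} treats all components for nilpotent fibres, and Section \ref{sec:poly} deduces Theorem \ref{thm:two}. Section \ref{sec:ex} derives the two examples. It also shows that Theorem \ref{thm:one} fails without the finiteness of $E$, and that Theorem \ref{thm:two} fails without either hypothesis on the homotopy groups of $F$.

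\section{A Quillen Model for $\Baut_1(p)$}\label{sec:one}

We work with simplicial sets and Kan fibrations. Finiteness conditions are meant up to weak equivalence, and a homomorphism of monoids may involve inverses of weak equivalences. Fibrewise localization is functorial \cite{BK,DF}. We write $q_\Q$ for the fibrewise rationalization of a fibration $q$ with nilpotent fibre.

Complexes are graded homologically, so $j$-forms have degree $-j$. Let $\Omega_m$ be the rational polynomial forms on $\Delta^m$, and put $\Omega_\sigma=\Omega_m$ for an $m$-simplex $\sigma$. For a local system $U$ of rational vector spaces on $X$, let $A(X;U)$ be the complex of compatible families of elements of $\Omega_\sigma\otimes U_\sigma$. It computes $H^*(X;U)$, and restriction to a subcomplex is surjective \cite{Su,Ha}.

We begin with three known facts. The first applies to $\Omega_\bullet\otimes K$ for any complex $K$, and to $A(\Delta^\bullet\times X;U)$.

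\begin{proposition}\label{pro:cycles}
Let $K_\bullet$ be a simplicial chain complex that is contractible in each chain degree and has simplicially constant homology $H$. Then the boundaries form the zero component of the space of cycles $Z_jK_\bullet$, the differential $K_{\bullet,j+1}\to Z_jK_\bullet$ is a fibration, and $\pi_m(Z_jK_\bullet)\cong H_{j+m}$ naturally.
\end{proposition}
\begin{proof}
The boundaries are the quotient of a contractible group by $Z_{j+1}K_\bullet$, and cycles modulo boundaries are constant. Now induct on $m$.
\end{proof}

Let $L$ be a nonnegatively graded DG Lie algebra whose lower central series terminates in each degree. Write $\re L$ for the simplicial set of Maurer--Cartan elements of $\Omega_\bullet\otimes L$, and put $\exp_\bullet L=\exp Z_0(\Omega_\bullet\otimes L)$. A positively graded $L$ is a \emph{Quillen model} for $X$ if $\re L\simeq X_\Q$.

\begin{proposition}[cf.\ {\cite[Sec.3]{Be}}]\label{pro:nerve}
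The space $\re L$ is the quotient of the contractible simplicial group $\exp(\Omega_\bullet\otimes L)_0$ by $\exp_\bullet L$. It is thus a classifying space for $\exp_\bullet L$, naturally in $L$.
\end{proposition}
\begin{proof}
The stabilizer of $0$ under the gauge action is $\exp_\bullet L$. The action is transitive by induction along the lower central series, since $H_{-1}(\Omega_m\otimes K)=0$ for each nonnegatively graded complex $K$.
\end{proof}

For positively graded $V$, let $\Lambda V$ be the graded symmetric coalgebra. Given a differential $D$ on it, let $\re{\Lambda V}$ have as $m$-simplices the $x\in(\Omega_m\otimes V)_0$ with $(d+D)e^x=0$. In finite type this is the realization of the dual algebra. For the Chevalley--Eilenberg coalgebra $\mathcal C_*(L)$ it is $\re L$.

\begin{proposition}[Bousfield--Gugenheim]\label{pro:BG}
Suppose $\Lambda V$ is a directed union of DG subcoalgebras $\Lambda V'$ dual to Sullivan algebras of finite type. For any vector space $U$, evaluation on the elements $e^x$ is a quasi-isomorphism $\Hom(\Lambda V,U)\to A(\re{\Lambda V};U)$.
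\end{proposition}
\begin{proof}
After integration, the map is $\Hom(-,U)$ applied to the chain map $x\mapsto\pm\int e^x$ from the rational chains of $\re{\Lambda V}$ to $\Lambda V$. This chain map commutes with directed unions. It is a quasi-isomorphism for each $V'$, because $M\to A(\re M;\Q)$ is one for every connected Sullivan algebra $M$ of finite type \cite[Sec.10]{BG}.
\end{proof}

\subsection{The minimal model}
Let $q\colon E\to B$ have connected base and connected nilpotent fibre. The following is a coalgebra form of the models with local coefficients of \cite{Su,GHT}.

Refine the Moore--Postnikov tower by the lower central series for the action of the fundamental group of the fibre on its homotopy groups. This gives a natural tower of fibrations $q(i)\colon E(i)\to B$ with $E(0)=B$. The fibre of $E(i)\to E(i-1)$ is $K(\Pi(i),n_i)$, where $1\leq n_1\leq n_2\leq\cdots$ tends to infinity and $\Pi(i)$ is a local system of abelian groups on $B$, possibly zero. This stage is classified by some
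$$\kappa_i\in H^{n_i+1}(E(i-1);\Pi(i)).$$

Place the \emph{layer} $V(i)=\Pi(i)\otimes\Q$ in degree $n_i$ and put $V=\bigoplus_iV(i)$. Let $C$ be the system of $\Omega_\sigma$-coalgebras
$$C_\sigma=\Omega_\sigma\otimes\Lambda V_\sigma,\qquad\sigma\in B,$$
and let $C(i)$ be its quotient on the first $i$ layers. For a local system $U$ concentrated in one degree, let $\A(C;U)$ consist of the compatible families of $\Omega_\sigma$-linear maps $C_\sigma\to\Omega_\sigma\otimes U_\sigma$.

Let $\Coder(C)$ consist of the compatible families of $\Omega_\sigma$-linear coderivations. They need not vanish on $1$. Projection to the layers identifies $\Coder(C)$ with $\prod_i\A(C;V(i))$. It has the Lie subalgebra
$$\fu=\prod_i\A_i,\qquad\A_i=\A(C(i-1);V(i)).$$
For degree reasons, $\fu$ and $\Coder(C)$ agree in positive degrees. We have $\fu=\varprojlim\fu(i)$, where $\fu(i)=\prod_{j\leq i}\A_j$ acts on $C(i)$ and contains $\A_i$ as an abelian ideal.

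Give $V(i)$ a positive integer weight $w_i>(n_i+1)w_{i-1}$, and add weights in words. The $i$th component of an element of $\fu$ of degree at least $-1$ vanishes on words of length greater than $n_i+1$. Such elements therefore raise weight strictly. Weights are bounded in each degree of $C_\sigma$. It follows that $\fu(i)_{\geq0}$ is nilpotent, and that the exponentials and logarithms below are finite sums in each degree.

We consider differentials $D=d+k$ on $C$, where $d$ is the de Rham differential and $k=(k_i)\in\fu_{-1}$. Give $\A(C;U)$ the differential $\partial f=df-(-1)^{|f|}fD$. The equation $D^2=0$ says that each $k_i$ is a cycle of $\A_i$. On this ideal, $\D=[D,-]$ equals $\partial$. Define a space over $B$ by
$$\re C=\{(\sigma,x)\mid x\in(\Omega_\sigma\otimes V_\sigma)_0,\ dx_i+k_i(e^x)=0\text{ for all }i\}.$$
The equations are equivalent to $De^x=0$. The map $\re{C(i)}\to\re{C(i-1)}$ is pulled back from the map $d$ from $V(i)$-valued $n_i$-forms to closed $(n_i+1)$-forms. By Proposition \ref{pro:cycles}, it is the $K(V(i),n_i)$-fibration classified, up to sign, by the form $k_i(e^x)$.

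\begin{lemma}\label{lem:ev}
Evaluation $\A(C;U)\to A(\re C;U)$ is a quasi-isomorphism. The same holds for each $C(i)$.
\end{lemma}
\begin{proof}
Suppose $B$ is a point. Starting from any finite set of vectors, we can successively choose finite-dimensional $V'(i)\subseteq V(i)$ containing the values of $k_i$ on words in the earlier $V'(j)$. So Proposition \ref{pro:BG} applies.

Suppose $B=\Delta^m$. Filter $\A(C;U)$ by weight. The filtration is finite in each degree, and the associated graded differential is $d$. By the Poincar\'e lemma, restriction to a vertex is a quasi-isomorphism. The same is true of $A(\re C;U)$, since $\re C\to B$ is a fibration.

As functors of the base, both complexes take colimits to limits and inclusions to surjections. Induction over skeleta and passage to the limit finish the proof.
\end{proof}

We now choose $k$. Suppose $E(i-1)\to\re{C(i-1)}$ is a fibrewise rationalization. The Serre spectral sequence and Lemma \ref{lem:ev} give
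\begin{equation}\label{eq:Ai}
H_m(\A_i)\cong H^{n_i-m}(E(i-1);V(i)).
\end{equation}
Choose the cycle $k_i$ so that $\re{C(i)}$ is classified by the rational image of $\kappa_i$. The given map then lifts to a fibrewise rationalization $E(i)\to\re{C(i)}$. In the limit, $\re C\to B$ is $q_\Q$. We call $C,D$ a \emph{minimal model} of $q$.

\subsection{Automorphisms of the minimal model}
Let $C$ and $C'$ be minimal models of fibrations over $B$ with the same fibre. Let $\Iso_m(C,C')$ be the set of maps $\Omega_m\otimes C\to\Omega_m\otimes C'$ that commute with the differentials and have the form
$$g\exp\theta,\qquad\theta\in\varprojlim_i(\Omega_m\otimes\fu(i))_0,$$
where $g$ is induced by isomorphisms of local systems $V(i)\cong V'(i)$. The rest of the paper depends on the next result.

\begin{theorem}\label{thm:strict}
Realization is a weak equivalence from $\Iso_\bullet(C,C')$ to the space of fibrewise equivalences $\re C\to\re{C'}$.
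\end{theorem}
\begin{proof}
A coalgebra map $\phi\colon\Omega_m\otimes C\to\Omega_m\otimes C'$, linear over forms, is determined by its projections $f_i$ to the layers. These can be arbitrary maps of degree zero, since $f_i(1)$ has positive form degree and is nilpotent. Let $\mathcal M_m$ be the set of $\phi$ with $f_i\in(\Omega_m\otimes\A(C;V'(i)))_0$ that commute with the differentials. The latter condition is
\begin{equation}\label{eq:chain}
\partial f_i+k_i'\phi=0\quad\text{for all }i,
\end{equation}
and $k'_i\phi$ depends only on $f_1,\dots,f_{i-1}$.

Thus $\mathcal M_\bullet$ is the limit of a tower whose $i$th map is pulled back from $K_{\bullet,0}\to Z_{-1}K_\bullet$, with $K_\bullet=\Omega_\bullet\otimes\A(C;V'(i))$. The space $\map_B(\re C,\re{C'})$ has the same description with $K_\bullet=A(\Delta^\bullet\times\re C;V'(i))$. By Proposition \ref{pro:cycles} and Lemma \ref{lem:ev}, realization is a levelwise weak equivalence of towers of fibrations. So it is a weak equivalence on limits.

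It remains to show that any $\phi\in\mathcal M_m$ realizing to an equivalence has the form $g\exp\theta$. For $j\geq i$, let $a_{ij}$ be the restriction of $f_i$ to $V(j)$. By degree, $a_{ij}=0$ unless $n_j=n_i$, and then its coefficients are $0$-forms. Also by degree, $f_i$ kills all longer words with a letter in such a layer $V(j)$. We claim that $a_{ij}=0$ for $j>i$ and that $a_{ii}$ is constant and invertible.

First restrict to a vertex of $\Delta^m$ and a vertex $b$ of $B$. Let $v\in V(j)$, put $n=n_j$, and let $\omega$ be a volume form on $\Delta^n$ of integral one. The simplex $\omega\otimes v$ represents an element of the kernel of $\pi_n\re{C_b}\to\pi_n\re{C(j-1)_b}$. This kernel is a term of the lower central series, because localization preserves that series \cite{HMR}. So the image simplex $\omega\otimes\sum_if_i(v)$ lies in the corresponding kernel for $C'$. If $i<j$ were least with $a_{ij}v\neq0$, this simplex would represent $\pm a_{ij}v\neq0$ in $\pi_n\re{C'(i)_b}$, a contradiction. Moreover, $a_{jj}$ is the map induced on a lower central quotient, so it is invertible.

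Over a general simplex, evaluate (\ref{eq:chain}) on $v\in V(j)$, where $j\geq i$ and $n_j=n_i$. We have $\phi(v)=\sum_lf_l(v)\,\phi(1)$ and $k(v)=k(1)v+\sum_{l>j}k_l(v)$. Hence
$$d(a_{ij}v)=\sum_{l>j}a_{il}k_l(v)-\sum_{l<i}k_i'\bigl(a_{lj}(v)\,\phi(1)\bigr).$$
By descending induction on $j-i$, the right side vanishes. So $a_{ij}$ is constant and equals its value at a vertex. This proves the claim.

Put $g=(a_{ii})$. The $i$th component of $g^{-1}\phi-1$ lies in $\Omega_m\otimes\A_i$. Hence $g^{-1}\phi-1$ raises weight, and $\theta=\log(g^{-1}\phi)$ is a coderivation of the required form.
\end{proof}

Put $G_\bullet=\Iso_\bullet(C,C)$, so that $G_\bullet\simeq\aut(q_\Q)$ as monoids. The subgroup with $g=1$ is a union of components. The logarithm identifies it with $Z_0(\varprojlim\Omega_\bullet\otimes\fu(i))$. Proposition \ref{pro:cycles} gives
\begin{equation}\label{eq:pi}
\pi_m\aut(q_\Q)=H_m(\fu)\quad(m\geq1),\qquad\E(q_\Q)=G_0/\exp(\D\fu_1).
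\end{equation}

\begin{lemma}\label{lem:loc}
Let $X$ be a space over $B$ with finite skeleta. Then
$$\map_B(X,E(i))\to\map_B(X,\re{C(i)})$$
rationalizes the homotopy groups at each base point. Consequently $\aut_1(q)\to\aut_1(q_\Q)$ is a rationalization if $E$ is finite. So is $\aut_1(q(i))\to\aut_1(q(i)_\Q)$ if $E(i)$ has finite skeleta.
\end{lemma}
\begin{proof}
The space $\map_B(X,E(i))$ is the homotopy fibre of a map from $\map_B(X,E(i-1))$ to a simplicial abelian group with $\pi_m=H^{n_i+1-m}(X;\Pi(i))$. These groups commute with tensoring the coefficients by $\Q$. By induction, the fundamental groups are nilpotent, and the first statement follows from exactness of localization.

For finite $X$, each homotopy group stabilizes with $i$, so the statement also holds for $E$ and $\re C$. Now take $X=E$ or $X=E(i)$ and use the universal property of fibrewise rationalization.
\end{proof}

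\subsection{Arbitrary fibres}
Return to $p\colon E\to B$ and an admissible $N$. The image of $\pi_2(B)$ in $\pi_1(F)$ lies in $G_1(F)$, and $\pi_1(E)$ acts on $\pi_1(F)$ through based self-equivalences. Dividing $\pi_1(E)$ by the image of $N$ therefore gives an extension
$$1\to Q\to\pi'\to\pi_1(B)\to1,\qquad Q=\pi_1(F)/N.$$
Let $B'=B\times_{K(\pi_1B,1)}K(\pi',1)$, formed with nerves of groups. Replace the natural map by a fibration $q\colon E\to B'$. Its fibre is $F_N$.

The space $\map_B(E,B')$ is equivalent to the groupoid of homomorphisms $\pi_1(E)\to\pi'$ over $\pi_1(B)$, with conjugations by elements of $Q$ as morphisms. There is a similar description of $\map_B(B',B')$. Since $N$ is invariant, each self-equivalence of $p$ covers a self-equivalence of $p'\colon B'\to B$, uniquely up to contractible choice. We obtain a map
\begin{equation}\label{eq:fib}
\Baut(p)\to\Baut(p')
\end{equation}
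with $\Baut(q)$ as a component of its homotopy fibre. The group $\E(p')$ consists of the automorphisms of $\pi'$ over $\pi_1(B)$, modulo conjugation by $Q$. The space $\aut_1(p')$ is a $K(\Sigma,1)$, where $\Sigma$ is the intersection of $Q$ with the centre of $\pi'$.

The map $\pi_1\aut(p)\to\Sigma\subseteq Q$ is evaluation at a point. It factors through $G_1(F)\subseteq N$ and so is trivial. Hence $\aut_1(q)\simeq\aut_1(p)$, and there is an exact sequence
\begin{equation}\label{eq:exact}
1\to\Sigma\to\E(q)\to\E(p)\to\E(p').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Let $C$ be a minimal model of $q$. We have homomorphisms
$$\aut_1(p)\xleftarrow{\ \simeq\ }\aut_1(q)\longrightarrow\aut_1(q_\Q)\longleftarrow\exp_\bullet\coder(C).$$
The middle one is a rationalization by Lemma \ref{lem:loc}. The last has connected source and is an isomorphism on homotopy groups, by (\ref{eq:pi}) and the naturality in Proposition \ref{pro:cycles}. Take classifying spaces and apply Proposition \ref{pro:nerve}.
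\end{proof}

\begin{remark}
If $B$ and $F$ are finite and simply connected, then $q=p$ and $V$ is constant. The algebra $\A(C;\Q)$ is a relative minimal model $A(B;\Q)\otimes\Lambda W$ with $W$ dual to $V$, and transposition identifies $\Coder(C)$ with (\ref{eq:BS}). This recovers the theorem of \cite{BS}. The proof also shows that $\coder(C)$ models $\Baut_1(q_\Q)$ without any finiteness hypothesis.
\end{remark}

\section{All Components: Nilpotent Fibres}\label{sec:nil}

Algebraic groups are linear, defined over $\Q$, and possibly disconnected. An algebraic representation is a union of finite-dimensional ones. Call a homomorphism $\Theta\to\bH(\Q)$ \emph{arithmetic} if its kernel is finite and its image is an arithmetic subgroup. We use the following facts \cite{PR,Mo}.
\begin{itemize}
\item Arithmetic groups are finitely generated, residually finite and virtually torsion-free. Their intersections with closed subgroups, and their images under surjections of algebraic groups, are arithmetic.
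\item A quotient by a normal unipotent subgroup is surjective on rational points.
\item (Mostow) The unipotent radical $\bH_u$ has a reductive complement, called a Levi subgroup. Any two are conjugate under $\bH_u(\Q)$, and each reductive subgroup lies in one.
\end{itemize}

\begin{theorem}\label{thm:nil}
Let $q\colon E\to B$ have connected nilpotent fibre with finitely generated homotopy groups. Suppose $E$ is finite and $B$ is connected with finite skeleta.
\begin{itemize}
\item[(a)] $\E(q_\Q)=\bH(\Q)$ for an algebraic group $\bH$ that acts algebraically on the layers, on $H^*(E;\Q)$ and on each $\pi_m\aut(q_\Q)$, $m\geq1$. Conjugation by a self-equivalence of $E$ covering an automorphism of $B$ is induced by an automorphism of $\bH$.
\item[(b)] The map $\E(q)\to\bH(\Q)$ is arithmetic, and $\E(q)$ is residually finite.
\item[(c)] Let $\Gamma(q)$ be the image of $\E(q)$ in $\bR=\bH/\bH_u$. There are a minimal Sullivan algebra $M$ of finite type with an algebraic $\bR$-action, and a map $\Baut(q)\to\re M_{h\Gamma(q)}$ over $B\Gamma(q)$ that is a rationalization on homotopy fibres.
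\end{itemize}
\end{theorem}

The induction in (b) follows Sullivan \cite[Sec.10]{Su}, and the use of completions follows Serre \cite{Se}. Compare also \cite{Sc}. The use of a Levi subgroup in (c) is the idea of \cite[p.314]{Su} and \cite{BZ}. The additional difficulty here is that the automorphism group of $C(i)$ may have infinite dimension.

\begin{proof}[Proof of (a)]
Each $E(i)$ has finite skeleta, since its base and fibre do \cite{DDK}. So the groups (\ref{eq:Ai}) are finite-dimensional.

Let $\bP_j$ be the algebraic group of automorphisms of the local system $V(j)$, and put $\bP=\prod_{j\leq i}\bP_j$. In each degree, $\fu(i)$ embeds in a product of copies of one finite-dimensional representation of $\bP$, so it is algebraic. Being nilpotent, $\fu(i)_0$ is a directed union of finite-dimensional $\bP$-stable Lie subalgebras $\fa$. By the weight argument, $\bP\ltimes\exp\fa$ acts algebraically on $\fu(i)$ and on the complexes $\A(C(i);U)$. Let $\bG_\fa$ be its closed subgroup commuting with $D$, and put
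$$\bH_\fa=\bG_\fa/\exp(\fa\cap\D\fu(i)_1).$$
Boundaries act null-homotopically, so $\bH_\fa$ acts on the homology of these complexes. Enlarging $\fa$ gives an injection of the groups $\bH_\fa$. We show by induction on $i$ that they stabilize to a group $\bH(i)$, starting from $\bH(0)=1$.

Choose $\fa'\subseteq\fu(i-1)_0$ with $\bH_{\fa'}=\bH(i-1)$, and work with points over $\Qb$. Using $C(i)=C(i-1)\otimes\Lambda V(i)$, write an automorphism as $\exp(a)\circ(\psi\otimes g)$. Here $\psi$ is an automorphism of $C(i-1),D$, while $g\in\bP_i$ and $a\in(\A_i)_0$. This map commutes with $D$ exactly when
\begin{equation}\label{eq:lift}
\partial a=gk_i\psi^{-1}-k_i.
\end{equation}
Since $\fu(i)_1\to\fu(i-1)_1$ is onto, we may assume $\psi\in\bG_{\fa'}$ modulo exponentials of boundaries. The right sides of (\ref{eq:lift}) then lie in one finite-dimensional space. As $H_0(\A_i)$ is finite-dimensional, all solutions $a$ lie, modulo boundaries, in one finite-dimensional space $T$ defined over $\Q$. So $\bH_\fa$ is stable once $\fa$ contains $\fa'$ and $T$.

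Equation (\ref{eq:lift}) also gives an exact sequence
\begin{equation}\label{eq:alg}
1\to\bU\to\bH(i)\to\bS\to1.
\end{equation}
Here $\bU$ is a quotient of the vector group $H_0(\A_i)$, and $\bS$ is the stabilizer of $[k_i]\in H_{-1}(\A_i)$ in $\bH(i-1)\times\bP_i$. By (\ref{eq:pi}), $\bH(i)(\Q)=\E(q(i)_\Q)$.

Suppose $n_i>\max(1,\dim E)$. The fibre of $E\to E(i-1)$ is $(n_i-1)$-connected. Its Serre exact sequence with coefficients in $V(i)$ shows that
\begin{equation}\label{eq:stable}
H_m(\A_i)=0\quad\text{for }0\leq m<n_i-\dim E.
\end{equation}
It also shows that transgression makes $H_{-1}(\A_i)$ a free module over $\mathrm{End}_{\pi_1B}V(i)$ on the generator $[k_i]$. Each $\psi$ acts by a module automorphism, so exactly one $g$ satisfies $(\psi,g)\in\bS$. Hence $\bH(i)\cong\bH(i-1)$. Call this stable group $\bH$.

When $q(i)$ is a full Moore--Postnikov section above $\dim E$, obstruction theory gives $\E(q)=\E(q(i))$ and $\E(q_\Q)=\E(q(i)_\Q)$. The listed representations stabilize with $i$ in each degree and so are algebraic. Finally, by Theorem \ref{thm:strict}, an equivalence covering an automorphism $\beta$ of $B$ is modelled by an isomorphism $C\cong\beta^*C$. Conjugation by it maps each $\bG_\fa$ algebraically into another such group.
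\end{proof}

\begin{proof}[Proof of (b)]
We show by induction that $\E(q(i))\to\bH(i)(\Q)$ is arithmetic. Write $\Pi=\Pi(i)$. The map $\Aut_{\pi_1B}(\Pi)\to\bP_i(\Q)$ is arithmetic. Indeed, its kernel is finite, and if $t$ kills the torsion of $\Pi$, each equivariant automorphism of the torsion-free quotient congruent to $1$ modulo $t$ lifts to $\Pi$.

Naturality of the tower and the classification of $K(\Pi,n_i)$-fibrations give an exact sequence
$$\pi_1\aut(q(i-1))\to H^{n_i}(E(i-1);\Pi)\to\E(q(i))\to S\to1,$$
where $S$ is the stabilizer of $\kappa_i$ in $\E(q(i-1))\times\Aut_{\pi_1B}(\Pi)$. It maps to the corresponding sequence for $q(i)_\Q$. Only finitely many classes have the same rational image as $\kappa_i$, so $S\to\bS(\Q)$ is arithmetic by induction. The kernel of $\E(q(i))\to S$ is finitely generated abelian, and by Lemma \ref{lem:loc} its rationalization is $\bU(\Q)$.

Thus $\E(q(i))\to\bH(i)(\Q)$ has finite kernel. Its image $\Theta$ meets $\bU$ in a lattice and projects to an arithmetic subgroup of $\bS$. Any arithmetic subgroup $\Theta'$ of $\bH(i)$ has these two properties, by (\ref{eq:alg}). After passing to subgroups of finite index, we may assume that $\Theta$ and $\Theta'$ have the same image in $\bS$. Lift a finite generating set of that image to both groups. For suitable $t$, the invariant lattice $L=t^{-1}(\Theta'\cap\bU)$ contains $\Theta\cap\bU$ and the quotients of corresponding lifts. Then $L\Theta=L\Theta'$ contains both groups with finite index, so $\Theta$ is arithmetic.

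For residual finiteness, let $E(i)_\ell$ be the fibrewise completion at a prime $\ell$. Completion is exact on finitely generated nilpotent groups. The induction of Lemma \ref{lem:loc} therefore shows that $\map_B(E,E(i))\to\map_B(E,E(i)_\ell)$ completes homotopy groups. If two maps $E\to E(i)$ agree in $[E,E(i-1)]_B$, their difference lies in the cokernel of
$$\pi_1\map_B(E,E(i-1))\to H^{n_i}(E;\Pi(i)).$$
This finitely generated abelian group injects into the product of its completions. By induction, $[E,E(i)]_B$ injects into $\prod_\ell[E,E(i)_\ell]_B$.

Now $E(i)_\ell$ is the limit of the fibrewise Bousfield--Kan tower $\{Y_s\}$, whose fibres have finite homotopy groups \cite{BK}. So $[E,E(i)_\ell]_B$ is the inverse limit of the finite sets $[E,Y_s]_B$. The group $\E(q)$ acts on these sets by precomposition. For large $i$, only the identity acts trivially on all of them.
\end{proof}

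\begin{proof}[Proof of (c)]
Take $i$ in the stable range and put $G(i)_\bullet=\Iso_\bullet(C(i),C(i))$. For large $\fa$, the map $\bG_\fa\to\bR$ is onto with unipotent kernel, so it has a section $s_i$. By (\ref{eq:pi}), $G(i+1)_0\to G(i)_0$ is onto. By conjugacy of Levi subgroups, we may therefore choose $s_{i+1}$ to lift $s_i$.

Let $\fn(i)$ agree with $\fu(i)$ in positive degrees and vanish in negative degrees. In degree zero put
$$\fn(i)_0=\mathrm{Lie}\ker(\bG_\fa\to\bR)+\D\fu(i)_1.$$
This space of cycles is independent of large $\fa$, and its exponential is the kernel of $G(i)_0\to\bR(\Q)$. Its image in $\mathrm{Lie}\,\bP$ is the Lie algebra of a unipotent group. That image acts nilpotently on the nilpotent Lie algebra $\fu(i)_{\geq0}$. So $\fn(i)$ is a nilpotent DG Lie algebra, and $\bR$ acts on it algebraically through $s_i$. We put $\fn=\varprojlim\fn(i)$.

An element of $G(i)_m$ that is the identity at a vertex of $\Delta^m$ is the exponential of a boundary in $\Omega_m\otimes\fu(i)$. Hence
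$$G(i)_\bullet=\exp_\bullet\fn(i)\rtimes\bR(\Q).$$
The transition maps are onto. Passing to the limit in Proposition \ref{pro:nerve} and using Theorem \ref{thm:strict}, we obtain
$$\Baut(q_\Q)\simeq Y_{h\bR(\Q)},\qquad Y=\varprojlim\re{\fn(i)}.$$
By (\ref{eq:stable}), the homotopy groups of this tower stabilize. So $Y$ is a rational nilpotent space of finite rational type, with $\pi_1(Y)=\bH_u(\Q)$.

The map $\Baut(q)\to\Baut(q_\Q)$ now lifts to $Y_{h\Gamma(q)}$. Consider the induced map of homotopy fibres over $B\Gamma(q)$. It rationalizes higher homotopy groups by Lemma \ref{lem:loc}. On $\pi_1$ it is an arithmetic map to $\bH_u(\Q)$, so it is a Mal'cev completion modulo a finite kernel. Such a map is an isomorphism on group homology with coefficients in any nilpotent rational module. The spectral sequences of the universal covers then show that the map of fibres is a rational homology isomorphism.

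It remains to replace $Y$ by $\re M$. The complex $\mathcal C_*(\fn(i))$ is a direct sum of $\bR$-isotypic subcomplexes. By Proposition \ref{pro:BG}, its dual computes the cohomology of $\re{\fn(i)}$, which has finite type. The functionals supported on finitely many isotypic summands therefore form a quasi-isomorphic subalgebra of the dual, with algebraic $\bR$-action. The colimit of these subalgebras maps to $A(Y;\Q)$ by an $\bR(\Q)$-equivariant quasi-isomorphism. Construct its minimal model $M$ in the usual way, choosing all linear splittings equivariantly, as reductivity permits. The adjoint map $Y\to\re M$ is an equivariant weak equivalence.
\end{proof}

\section{All Components: Polycyclic Fibres}\label{sec:poly}

Let $p$ be as in Theorem \ref{thm:two} and put $r=\max(1,\dim F)$. Let $N$ be the largest normal nilpotent subgroup of $\pi_1(F)$ acting nilpotently on $\pi_n(F)$ for $2\leq n\leq r$. It is the image of the Fitting subgroup of the virtually polycyclic group
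$$\Bigl(\bigoplus_{2\leq n\leq r}\pi_n(F)\Bigr)\rtimes\pi_1(F).$$
A virtually polycyclic group is virtually abelian modulo its Fitting subgroup \cite{Seg}, so $Q=\pi_1(F)/N$ is virtually abelian.

Nilpotence of the action on homotopy groups through a given degree is equivalent to nilpotence on the homology of the universal cover through that degree \cite[Sec.II.2]{HMR}. That homology vanishes above $r$, so $F_N$ is nilpotent and $N$ is admissible. The space $B'$ has finite skeleta. Thus Theorem \ref{thm:nil} applies to $q\colon E\to B'$. Let $K$ be the kernel of $\E(q)\to\Gamma(q)$.

\begin{lemma}\label{lem:index}
In \emph{(\ref{eq:exact})}, the image of $\E(q)$ has finite index in $\E(p)$. The group $K\cap\Sigma$ is finite.
\end{lemma}
\begin{proof}
Choose a characteristic free abelian subgroup $A\subseteq Q$ of finite index. Consider the $\pi'$-module $W=\bigoplus_{n_i\leq r}V(i)\otimes\Qb$. We first show:
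\begin{itemize}
\item[$(*)$] an element of $A$ whose eigenvalues on $W$ are all roots of unity is trivial.
\end{itemize}
Such elements form a normal subgroup $A_0$ of $Q$. For suitable $t>0$, the subgroup $A_0^t$ acts nilpotently on each $\Pi(i)$ with $n_i\leq r$. Its preimage in $\pi_1(F)$ has the properties defining $N$. So $A_0^t=1$, which gives $(*)$.

An element $z\in\Sigma\subseteq\E(q)$ acts on the layers by transport along $z$, whereas $K$ acts unipotently. By $(*)$, $K\cap\Sigma$ meets $A$ trivially and so is finite.

Let $I$ be the group of automorphisms $\alpha$ of $\pi'$ over $\pi_1(B)$ with $\alpha^*W\cong W$. It suffices to show that $I$ is finite modulo conjugation by $Q$. Both $I$ and $\pi'$ permute the finitely many characters $\chi$ of $A$ occurring in $W$. These characters separate the elements of $A$ by $(*)$. So both groups act on $A$ through finite quotients. The action of $I$ on $\pi'/A$ also has finite image, since $\pi'$ is finitely generated and $Q/A$ is finite.

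A subgroup of finite index in $I$ therefore consists of maps $\alpha(x)=c(x)x$, where $c\colon\pi'\to A$ is a cocycle vanishing on $A$. Let $\pi''\subseteq\pi'$ be the centralizer of $A$, which has finite index. For each generalized eigenspace $W_\chi$ we have $\alpha^*W_\chi\cong W_\chi$ over $\pi''$. Taking determinants gives
$$\chi(c(x))^{\dim W_\chi}=1\qquad(x\in\pi'').$$
By $(*)$, $c$ vanishes on $\pi''$. Finally, $H^1(\pi'/\pi'';A)$ is finite, and coboundaries correspond to conjugations by elements of $A$.
\end{proof}

So $\E(p)$ arises from $\E(q)$ by a central quotient and a finite extension. The next two lemmas handle these operations. Changing the ambient group to make a central subgroup unipotent is an idea of Baues and Grunewald \cite[Sec.1.2]{BaG}, who also treat such finite extensions.

We note that the Zariski closure of an arithmetic subgroup of a reductive group $\bR$ is reductive. Indeed, $\bR(\Q)$ commensurates the subgroup and so normalizes the identity component of its closure. That component is then normal in $\bR^0$, in which the rational points are dense.

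\begin{lemma}\label{lem:central}
Let $\Theta\to\bH(\Q)$ be arithmetic with Zariski dense image, and let $\Sigma\subseteq\Theta$ be finitely generated and central. Let $\Psi$ act on $\Theta$ by automorphisms that preserve $\Sigma$ and extend to $\bH$. Suppose a subgroup of finite index in $\Psi$ acts by inner automorphisms.

Then there is a $\Psi$-equivariant arithmetic map $\Theta/\Sigma\to\bH'(\Q)$ such that every algebraic representation of $\bH$ trivial on $\Sigma$ extends from $\Theta/\Sigma$ to $\bH'$. If $\bH$ is reductive, then $\bH'$ can be taken reductive, and $\Sigma\otimes\Q\to H_1(\Theta;\Q)$ is injective.
\end{lemma}
\begin{proof}
We may replace $\Theta$ by its image. Let $\bD$ be the Zariski closure of the semisimple parts of the elements of $\Sigma$. It is central, and diagonalizable over $\Qb$. Taking determinants on its weight spaces in a faithful representation shows that $\bD\cap[\bH,\bH]$ is finite.

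Put $L=\Theta\cap\bD$, a finitely generated abelian group. Then $L_\Q=L\otimes\Q$ injects into $H_1(\Theta;\Q)$, on which $\Psi$ acts through a finite group. An equivariant retraction gives a homomorphism $c\colon\Theta\to L_\Q$. Regard $L_\Q$ as a vector group. The map
$$\Theta\to L_\Q\times(\bH/\bD)(\Q)$$
is arithmetic, because its kernel is the torsion of $L$ and $c(L)$ has finite index in $c(\Theta)$.

The image of $\Sigma$ now consists of central unipotent elements. It is a lattice in its Zariski closure $\bU$, which is a vector group. Put $\bH'=(L_\Q\times\bH/\bD)/\bU$. Then $\Theta/\Sigma\to\bH'(\Q)$ is arithmetic. A representation trivial on $\Sigma$ is trivial on $\bD$, and its pullback to $L_\Q\times\bH/\bD$ is trivial on $\bU$.

If $\bH$ is reductive, its central elements are semisimple, so $\Sigma\subseteq L$. This gives the injectivity, and $\bH'=(L_\Q/\bU)\times\bH/\bD$. Let $L'$ be the lattice that is the image of $\Theta$ in the first factor. Replace that factor by the torus $L'\otimes\mathbf T$, where $\mathbf T$ is the norm-one torus of $\Q(\sqrt2)$. The map $l\mapsto l\otimes(3+2\sqrt2)$ embeds $L'$ in it equivariantly as an arithmetic subgroup.
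\end{proof}

\begin{lemma}\label{lem:finite}
Let $\Theta$ be residually finite and $\Theta'\subseteq\Theta$ normal of finite index. Let $\lambda\colon\Theta'\to\bH'(\Q)$ be arithmetic, and suppose conjugation by each element of $\Theta$ extends to $\bH'$. Let $M$ be a graded $\Theta$-module of finite type on which a subgroup of finite index acts through $\lambda$ and an algebraic representation of $\bH'$.

Then $\Theta$ is an arithmetic subgroup of an algebraic group to which the action on $M$ extends. This group can be taken reductive if $\bH'$ is reductive.
\end{lemma}
\begin{proof}
Choose $\Theta_0\subseteq\Theta'$, normal of finite index in $\Theta$, that meets $\ker\lambda$ trivially and acts on $M$ as stated. For a faithful representation $W$ of $\bH'$, put
$$W'=\mathrm{Ind}_{\Theta'}^{\Theta}W\oplus\Q[\Theta/\Theta_0].$$
Then $\Theta$ acts faithfully on $W'$, and $\Theta_0$ acts through a faithful algebraic representation of $\bH'$. Let $\bH_0$ be the closure of $\lambda(\Theta_0)$. The closure of $\Theta$ in $\mathrm{GL}(W')\times\prod_n\mathrm{GL}(M^n)$ is a union of cosets of a copy of $\bH_0$, indexed by $\Theta/\Theta_0$. It embeds in $\mathrm{GL}(W')$ and has the required properties, since $\Theta_0$ is arithmetic in $\bH_0$.
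\end{proof}

We must also carry the model itself across a finite extension.

\begin{lemma}\label{lem:descent}
Let $\xi$ be a fibration over $B\Gamma$ with fibre $\re M$, where $M$ is a minimal Sullivan algebra of finite type. Let $\Gamma_1\subseteq\Gamma$ be normal of finite index. Suppose that over $B\Gamma_1$ the fibration is the Borel construction of an action on $M$ that is semisimple in each degree. Then this action extends to $\Gamma$ so that $\xi$ is equivalent to $\re M_{h\Gamma}\to B\Gamma$.
\end{lemma}
\begin{proof}
The group $\Aut(M)$ is the limit of a sequence of surjections of algebraic groups. The kernel $\bU$ of its action on the layers of $\re M$ is pro-unipotent. Every self-equivalence of $\re M$ is represented by an automorphism of $M$, so the monodromy of $\xi$ defines $\rho\colon\Gamma\to\Aut(M)/\bU$. The closure $\bS$ of $\rho(\Gamma)$ is pro-reductive. So is the closure $\bS_1$ of the image of $\Gamma_1$ in $\Aut(M)$.

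The preimage of $\bS$ in $\Aut(M)$ has a Levi subgroup containing $\bS_1$. To construct it, apply Mostow's theorem at each stage of the inverse sequence to the preimage of the Levi subgroup already chosen. This lifts $\rho$ to an action of $\Gamma$ on $M$ that extends the action of $\Gamma_1$. Let $\xi'$ be its Borel construction.

The minimal models of $\xi$ and $\xi'$ have the same layers, and differentials $D$ and $D'$, say. Over the cover $E\Gamma/\Gamma_1$, the two fibrations are equivalent by a map inducing the identity on layers. Form $\fu$ over this cover. By Theorem \ref{thm:strict}, the set
$$T=\{u\in\exp\fu_0\mid uD=D'u\}$$
is nonempty. It is a torsor under $\exp Z_0(\fu,\D)$, and $\Gamma/\Gamma_1$ acts compatibly on both.

The kernels of the maps to $\exp\fu(i)_0$ give a complete invariant filtration of $\exp Z_0(\fu,\D)$. Its quotients are rational vector spaces, on which $H^1(\Gamma/\Gamma_1;-)$ vanishes. We can therefore correct a point of $T$ successively along the filtration, and the corrections converge to a fixed point. This fixed point descends to an isomorphism of minimal models over $B\Gamma$.
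\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The fibration (\ref{eq:fib}) gives an action of $\E(p)$ on $\E(q)$. It preserves $\Sigma$ and induces conjugation on $\E(q)/\Sigma$, and the image of $\E(q)$ acts by inner automorphisms. Explicitly, we represent a class by an equivalence covering the automorphism of $B'$ induced by an automorphism of $\pi'$, and conjugate. By Theorem \ref{thm:nil}(a), each such automorphism extends to $\bH$, so it preserves $K$. Also, $\Sigma$ is the image of the connecting map of (\ref{eq:fib}). It is therefore central and acts trivially on all homotopy groups of $\Baut(q)$.

Let $\Gamma$ be the quotient of $\E(p)$ by the image of $K$, and let $\overline\Sigma$ be the image of $\Sigma$ in $\Gamma(q)$. By Lemma \ref{lem:index}, the normal subgroups
$$\E(q)/\Sigma\subseteq\E(p),\qquad\Gamma(q)/\overline\Sigma\subseteq\Gamma$$
have finite index. Apply Lemma \ref{lem:central}, with $\Psi=\E(p)$, to $\E(q)$ and to $\Gamma(q)$ in their Zariski closures.

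The last assertion of that lemma gives a homomorphism $\Gamma(q)\to\overline\Sigma\otimes\Q$ extending the natural map on $\overline\Sigma$. Its image is a lattice. Its kernel therefore meets $\overline\Sigma$ in a finite group and has image of finite index in $\Gamma$. Shrinking this kernel, we find $\Gamma_1\subseteq\Gamma(q)$ that maps isomorphically onto a normal subgroup of finite index in $\Gamma$. In particular, $\Gamma$ is residually finite. The preimage of $\Gamma_1$ in $\E(q)$ is residually finite and maps with finite kernel $K\cap\Sigma$ onto a subgroup of finite index in $\E(p)$. So $\E(p)$ is residually finite too. Since $\Sigma$ acts trivially on $H^*(E;\Q)$, Lemma \ref{lem:finite} now gives (a).

Take $M$ from Theorem \ref{thm:nil}(c), and let $s\colon\bR\to\bH$ be the section induced by the $s_i$. We claim that $\overline\Sigma$ acts trivially on $M$. The image $\bar z$ of $z\in\Sigma$ is central in the reductive closure of $\Gamma(q)$, so it is semisimple. On the other hand, $s(\bar z)\in z\bH_u(\Q)$, and $z$ acts trivially on $\pi_*\re M$. So $\bar z$ acts unipotently on the indecomposables of $M$, and hence on each degree of $M$. This proves the claim. As $\Gamma_1\overline\Sigma$ is arithmetic in $\bR$, it follows that $\Gamma_1$ acts semisimply.

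Now compare the homotopy fibres of $\Baut(q)\to B\Gamma(q)$ and $\Baut(p)\to B\Gamma$. The map between them is an isomorphism on higher homotopy groups, and on $\pi_1$ it is onto with finite kernel $K\cap\Sigma$. It is thus a rational homology isomorphism. So $\re M$ is the $H_*(-;\Q)$-localization of both fibres, and a rationalization of both.

Let $\xi$ be the fibrewise $H_*(-;\Q)$-localization of $\Baut(p)\to B\Gamma$. Its pullback to $B\Gamma(q)$ is $\re M_{h\Gamma(q)}$, so its pullback to $B\Gamma_1$ is $\re M_{h\Gamma_1}$. Lemma \ref{lem:descent} identifies $\xi$ with $\re M_{h\Gamma}$. The reductive cases of Lemmas \ref{lem:central} and \ref{lem:finite} make $\Gamma$ an arithmetic subgroup of a reductive group acting on $M$. That group is a Zariski closure of $\Gamma$, so it acts by DG algebra automorphisms. This proves (b).

For (c) we use the argument of \cite{BZ}. By (b), $H^*(\Baut(p);\Q)$ is the hypercohomology algebra of $\Gamma$ with coefficients in $M$. By semisimplicity there is an equivariant choice of representing cocycles $\iota\colon H^*(M)\to M$. The map $x\otimes y\mapsto\iota(x)\iota(y)-\iota(xy)$ takes values in coboundaries, so it lifts equivariantly through the differential. Thus $\iota$ is a quasi-isomorphism that is multiplicative up to equivariant chain homotopy. It induces the required isomorphism of algebras.
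\end{proof}

\section{Examples and the Remaining Hypotheses}\label{sec:ex}

\subsection{The examples of the introduction}
Example \ref{ex:poly} follows from Theorem \ref{thm:two}(a) with $B$ a point. The stabilizer of a rational class is the intersection of $\E(X)$ with a closed subgroup. The stabilizer of an integral class has finite index in the stabilizer of its rational image.

For Example \ref{ex:wedge}, the fundamental group of $S^1\vee S^n$ acts faithfully on $\pi_n$, so $N=1$ is admissible. Then $B'=K(\Z,1)$, and $q$ is the Borel construction for the shift on $\bigvee_\Z S^n$. The generators $x_j$ define an equivariant rationalization $\bigvee_\Z S^n\to\re L$. Hence the local system $\mathcal C_*(L)$ gives a minimal model $C$. By the Poincar\'e lemma and induction over skeleta, the inclusion $A(B';\Coder\,\mathcal C_*(L))\to\Coder(C)$ is a quasi-isomorphism.

Put $O=\Der L/\ad L$. There are natural maps of DG Lie algebras \cite[Sec.3]{Be}
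$$\Coder\,\mathcal C_*(L)\longleftarrow\Der L\ltimes_{\ad}sL\longrightarrow O.$$
The first is a quasi-isomorphism because $L$ is free, so that its cohomology with adjoint coefficients is computed by $\ad\colon L\to\Der L$. The second is a quasi-isomorphism because $L$ has trivial centre. The $\Z$-module $\Der L$ is coinduced, so $H^1(\Z;\Der L)=0$. Since $H^1(\Z;-)$ is right exact, $H^1(\Z;O)=0$. Thus $O^\Z\to A(B';O)$ is a quasi-isomorphism, and Theorem \ref{thm:one} gives the result.

\subsection{Can the hypotheses be dropped?}
Theorem \ref{thm:one} fails for infinite $E$, even with finite fibre and a simply connected base of finite type.

\begin{example}
Let $p$ be the projection $\mathbb CP^\infty\times S^3\to\mathbb CP^\infty$. Then $H_1(\coder(C))=H^2(\mathbb CP^\infty;\Q)=\Q$. By Zabrodsky's extension of Miller's theorem \cite{Za}, the null component of the space of based maps $\mathbb CP^\infty\to S^3$ is weakly contractible. Now $\aut_1(p)$ is a component of $\map(S^3,\map(\mathbb CP^\infty,S^3;0))$, so it is equivalent to $\aut_1(S^3)$. Its fundamental group is $\Z/2$, which is rationally trivial.
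\end{example}

Likewise, Theorem \ref{thm:two} does not extend to all finite fibres.

\begin{example}
Let $B$ be a point. The complex $F=S^1\vee S^2\vee S^3$ has cyclic fundamental group, but $\E(F)$ is not finitely generated \cite{FK}. A wedge of four circles has no higher homotopy groups, but its group of self-equivalences is the outer automorphism group of a free group of rank four, which is not linear \cite{FP}. In neither case is $\E(p)$ arithmetic. Theorem \ref{thm:one} still applies to both.
\end{example}

\end{document}
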